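\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\SO}{SO}

\begin{document}

\title[A short proof of the five squares theorem]{A short proof of the five squares theorem for fields of transcendence degree $1$ over $\Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Benoist's theorem that fields of transcendence degree $1$ over $\Q$ have Pythagoras number at most $5$. We find, in the square class of any nonzero sum of squares, an element $g$ such that $4^ng-1$ is a sum of $4$ squares for all large $n$. The same tools shorten the proof of his representation theorem for quadratic forms of rank $\geq 5$.
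\end{abstract}

\maketitle

\section{Introduction}

\subsection{The five squares theorem}

For a field $F$, let $p(F)$ be its \emph{Pythagoras number}: the least number of squares that suffices to express every sum of squares in $F$. Number fields have $p(F)\leq 4$, by Siegel \cite{Siegel}. In transcendence degree $1$, Landau \cite{Landau} obtained $p(\Q(t))\leq 8$, and Pourchet \cite{Pourchet} proved that $p(k(t))\leq 5$ for every number field $k$, with equality for $k=\Q$.

Arbitrary curves became accessible through Kato's local-global principle \cite{Kato}. From it, Colliot-Th\'el\`ene \cite{CT} deduced the bound $7$, Pop \cite{Pop} the bound $6$, and Benoist \cite[Theorem 1.1]{Benoist} the optimal bound. Our purpose is to give a simpler proof of this last result.

\begin{thm}[Benoist]\label{main1}
Every field $F$ of transcendence degree $1$ over $\Q$ satisfies $p(F)\leq 5$.
\end{thm}

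\subsection{Quadratic forms of rank at least $5$}

Benoist reaches Theorem \ref{main1} through the following criterion \cite[Theorem 1.2]{Benoist}. We do not need it for Theorem \ref{main1}, but we reprove it at the end of the article. A subscript $v$ indicates base change to the completion $k_v$.

\begin{thm}[Benoist]\label{main2}
Consider a number field $k$, a geometrically connected smooth projective curve $C$ over $k$, and a function $f\in k(C)^*$ with divisor $E-2D$, where $E$ is effective and reduced. A nondegenerate quadratic form $q$ over $k$ of rank $r\geq 5$ represents $f$ over $k(C)$ exactly when some divisor $M$ on $C$ has the following two properties.
\begin{enumerate}[label=(\roman*)]
\item\label{ci} Whenever $v$ is real and $q_v$ is definite, the nonzero values of $f$ on $C_v(\R)$ have the sign of $q_v$, and $M$ has even degree on each connected component of $C_v(\R)$.
\item\label{cii} Whenever $q_v\simeq\tilde q_v\perp\langle1,-1\rangle$, the class of $D+M$ in $\Pic(C_v)/2$ is a sum of closed points $x$ at which $f$ is invertible and $\tilde q_v$ represents $f(x)$ over the residue field.
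\end{enumerate}
\end{thm}

\subsection{Proving Theorem \ref{main1}}

Let $f\in k(C)^*$ be a sum of squares. The fifth square will be a constant, once $f$ has been replaced by a suitable element $g=f/s^2$ of its square class. We ask two things of $g$. It should have no real zero. At the $2$-adic places $v$ of odd degree, its poles should be \emph{good}, meaning that the points above them on the cover defined by $\sqrt f$ have even degree over $k_v$.

For such a $g$ and for $n$ large, the function $4^ng-1$ is positive at the real places, and it is a sum of $4$ squares at the $2$-adic ones (Proposition \ref{poles}). By Kato's principle it is a sum of $4$ squares in $k(C)$, which proves the theorem. For instance, if $f=t^2+7\in\Q(t)$, then the point $t=0$ is good, and taking $s=t$ and $n=1$ gives
$$4(t^2+7)-t^2=(t+2)^2+(t+2)^2+(t-4)^2+2^2.$$

The main difficulty is to construct $g$. With $\ddiv(f)=E-2D$ as above, one has to show that $D$ is a sum of good points in $\Pic(C_v)/2$ (Proposition \ref{key}). If it were not, Lichtenbaum's duality would provide a Brauer class that vanishes at all good points but not on $D$. We show that this class is that of a quaternion algebra containing an element of reduced norm $-f$. The divisor of the trace of this element then moves $D$ off the points where the class is nonzero, a contradiction.

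\subsection{Relation to earlier work}

Subtracting one square and applying a local-global principle to the remainder is Pourchet's method. From \cite{Benoist} we take the decomposition $\ddiv(f)=E-2D$, the idea of approximating sections of line bundles, and two statements: Proposition \ref{key} is \cite[Proposition 4.5]{Benoist} taken modulo $2$, and Corollary \ref{open} is a form of \cite[Proposition 2.9]{Benoist}. The subtraction of a constant $4^{-n}$ is used by Magron, Koprowski and Vaccon \cite[Algorithm 6]{MKV} for positive polynomials in $\Q[t]$ whose leading coefficient has odd $2$-adic valuation; in our terms, their pole at infinity is good. Over other fields, Becher and Zaninelli \cite[Proposition 2.1]{BZ} also choose a representative $g$ of a square class and then consider $4g-1$.

What is new is the proof of Proposition \ref{key}, the derivation of all the $p$-adic results from a single splitting criterion (Lemma \ref{split}), and the direct passage to Theorem \ref{main1} through Proposition \ref{poles}. We use no result of \cite{Benoist}, and we dispense with its regular models, Lang--Weil estimates, class field theory of function fields, rigid geometry and blow-ups of quadric bundles, as well as with Kato's local criterion. Apart from textbook facts, our inputs are Lichtenbaum's duality (Theorem \ref{Lich}) and the theorems of Kato and Witt recalled in Section \ref{secglobal}, which \cite{Benoist} also uses.

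\subsection{Organization of the text}

Section \ref{secLich} collects general facts on $p$-adic curves, and Section \ref{secgood} studies good points. Theorem \ref{main1} is proved in \S\ref{parPyth} and Theorem \ref{main2} in \S\ref{parrep}.

\subsection{Notation and conventions}

Fields have characteristic $0$. \emph{Curves} are connected, smooth and projective, and \emph{points} are closed points. If $x$ is a point of a curve with function field $K$, we write $\kappa(x)$ for its residue field and $K_x$ for the completion of $K$ at $x$. \emph{Almost all} means all but finitely many. Sections of $\cO(D)$ are viewed as rational functions; the zeros of a nonzero section $s$ are the points of $\ddiv(s)+D$.

A \emph{$p$-adic field} $k$ is a finite extension of $\Q_p$. Its absolute value is extended to an algebraic closure. By Hensel's lemma, $1+c$ is a nonzero square in $k$ if $c\in k$ and $|c|<|4|$. The group $\Br(k)[2]$ has order $2$, and a finite extension of $k$ kills it if and only if its degree is even \cite[XIII, \S3]{Serre}. A point of a curve over $k$ is \emph{odd} or \emph{even} according to the parity of its degree over $k$.

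A \emph{norm} of a quaternion algebra $B$ over a field $K$ is the reduced norm of an element of $B$. The nonzero norms form a group containing $K^{*2}$, which is all of $K^*$ if $B$ is split. If $g\in K^*$ and $K(\sqrt g)$ splits $B$, then $g$ is the square of a pure quaternion, so that \emph{$-g$ is a norm of $B$} (see \cite[III.4]{Lam}). A Brauer class split by a quadratic extension is the class of a quaternion algebra. The norms of $\HH=(-1,-1)$ are the sums of $4$ squares. The only local fields that do not split $\HH$ are $\R$ and the extensions of $\Q_2$ of odd degree.

\section{Consequences of Lichtenbaum's duality}\label{secLich}

Throughout this section, $C$ is a curve over a $p$-adic field $k$, with function field $K$, and $A$ is the quaternion division algebra over $k$.

\subsection{A splitting criterion}

\begin{thm}[{Lichtenbaum \cite[Theorem 4]{Lichtenbaum}}]\label{Lich}
The pairing
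$$\Br(C)\times\Pic(C)\to\Q/\Z,\qquad \Big\langle\alpha,\sum n_xx\Big\rangle=\sum n_x\inv_{\kappa(x)}\alpha(x),$$
identifies $\Br(C)$ with the group of continuous homomorphisms $\Pic(C)\to\Q/\Z$.
\end{thm}

The curve need not be geometrically connected, since $k$ may be replaced by its algebraic closure in $K$. Multiplication by $2$ is an open map on the $p$-adic points of the Jacobian, so all characters of order $2$ of $\Pic(C)$ are continuous.

\begin{lem}\label{split}
Let $\alpha\in\Br(C)[2]$ and set $S=\{x\in C\mid\alpha(x)\neq0\}$. Let $g\in K^*$ be such that $g(x)$ is a nonsquare in $\kappa(x)$ for almost all $x\in S$. Then $K(\sqrt g)$ splits $\alpha$, and $\ord_x(g)$ is even for all $x\in S$.
\end{lem}

\begin{proof}
Let $\alpha'$ be the pull-back of $\alpha$ to the curve $C'$ with function field $K(\sqrt g)$. For almost all $x'\in C'$, with image $x\in C$, either $\alpha(x)=0$ or $[\kappa(x'):\kappa(x)]=2$. In both cases $\alpha'(x')=0$. Since any divisor can be moved off a finite set, $\alpha'$ is orthogonal to $\Pic(C')$. Hence $\alpha'=0$ by Theorem \ref{Lich}. If $\ord_x(g)$ is odd, the point of $C'$ above $x$ has residue field $\kappa(x)$, and therefore $\alpha(x)=0$.
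\end{proof}

For constant $\alpha$, the splitting assertion goes back to Roquette \cite{Roquette}.

\begin{cor}\label{norm}
If $h\in K^*$ takes square values at almost all odd points, then $h$ is a norm of $A_K$.
\end{cor}

\begin{proof}
For $\alpha=[A]$, the set $S$ consists of the odd points. A nonsquare $a\in k^*$ remains a nonsquare in their residue fields, so Lemma \ref{split} applies to $g=a$ and to $g=ah$. Thus $-a$ and $-ah$ are norms of $A_K$, and so is their quotient.
\end{proof}

\subsection{Bounded functions}

\begin{lem}\label{bounded}
If $\varphi\in K$ has no odd pole, then $|\varphi(x)|$ is bounded as $x$ runs over the odd points of $C$.
\end{lem}

\begin{proof}
Choose a nonconstant $z\in K$ which, at each pole $y$ of $\varphi$, is regular and satisfies $\kappa(y)=k(z(y))$. Let $P\in k[T]$ be the product of the minimal polynomials of these $z(y)$. Every pole of $\varphi$ is a pole of $w=1/P(z)$, so $\varphi$ is integral over $k[w]$. It is therefore enough to bound $w$.

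The roots of $P$ have even degree over $k$. By Krasner's lemma, there is $\varepsilon>0$ such that any algebraic element within distance $\varepsilon$ of a root generates a field containing that root, and hence has even degree. At an odd point $x$, either $z$ has a pole and $w(x)=0$, or $z(x)$ has odd degree and $|w(x)|\leq\varepsilon^{-\deg P}$.
\end{proof}

\begin{cor}\label{open}
Let $\rho_0$ be a nonzero section of a line bundle $\cL$ on $C$, with no odd zero. If $\rho\in H^0(C,\cL)$ is close enough to $\rho_0$, then $\rho$ has no odd zero and $\rho/\rho_0$ is a nonzero norm of $A_K$.
\end{cor}

\begin{proof}
Apply Lemma \ref{bounded} to the functions $e_i/\rho_0$, where $(e_i)$ is a basis of $H^0(C,\cL)$. For $\rho$ close to $\rho_0$, we get $\rho\neq0$ and $|\rho/\rho_0-1|<|4|$ at all odd points. The values of $\rho/\rho_0$ at these points are thus nonzero squares, and Corollary \ref{norm} applies.
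\end{proof}

\section{Good points on $p$-adic curves}\label{secgood}

In this section, $C$ is a geometrically connected curve over a $p$-adic field $k$, with function field $K$. We fix $f\in K^*$ and write $\ddiv(f)=E-2D$, where $E$ is effective and reduced. Let $C_f\to C$ be the cover with function field $K(\sqrt f)$.

Call $x\in C$ \emph{good} if all the points of $C_f$ above $x$ are even. This depends only on the square class of $f$. Even points are good. An odd point $x$ is good if and only if $\ord_x(f)$ is even and $f$ is not a square in $K_x$.

\subsection{Sections with good zeros}

Here is the heart of the proof.

\begin{prop}\label{key}
The class of $D$ in $\Pic(C)/2$ is a sum of good points.
\end{prop}

\begin{proof}
Suppose not. Then some linear form on $\Pic(C)/2$ vanishes on all good points but not on $D$. By Theorem \ref{Lich}, it is given by a class $\alpha\in\Br(C)[2]$. The set $S=\{x\mid\alpha(x)\neq0\}$ is nonempty and contains no good point. So the points of $S$ are odd, and $f(x)$ is a nonzero square for almost all $x\in S$.

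As $k^*/k^{*2}$ has order at least $4$, there are $a,b\in k^*$ such that $a$, $b$ and $ab$ are nonsquares. Lemma \ref{split} applies to each of the functions $a$, $b$ and $abf$. This has two consequences. First, for every $x\in S$, the integer $\ord_x(f)$ is even; since $x$ is not good, \emph{$f$ is a square in $K_x$}. Second, $\alpha_K$ is the class of a quaternion algebra $B$ of which $-a$, $-b$ and $-abf$ are norms. Multiplying them, we see that $-f$ is a norm of $B$, say of $t+\beta$ with $t\in K$ and $\beta$ a pure quaternion. This means that
$$\beta^2=t^2+f.$$

Fix $x\in S$. Since $\Br(\kappa(x))=\Br(\widehat{\cO}_{C,x})$ injects into $\Br(K_x)$, the algebra $B_{K_x}$ is a division algebra. Hence $t^2+f$ is not of the form $c^2$ with $c\in K_x^*$: otherwise $(\beta-c)(\beta+c)=0$, and the pure quaternion $\beta$ would equal $\pm c$. But $t^2$ and $f$ are both squares in $K_x$, and a sum of two squares of different valuations is a nonzero square in $K_x$. It follows that $t\neq0$ and
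$$2\ord_x(t)=\ord_x(f).$$
As $x\notin E$, this says that $x$ does not occur in $D+\ddiv(t)$. This holds for all $x\in S$, so $\langle\alpha,D\rangle=\langle\alpha,D+\ddiv(t)\rangle=0$, a contradiction.
\end{proof}

\begin{cor}\label{section}
Let $H$ be a divisor of positive degree on $C$. For all large $l$, the nonzero sections of $\cO(D+2lH)$ with only good zeros form a nonempty open subset of $H^0(C,\cO(D+2lH))$.
\end{cor}

\begin{proof}
A section has only good zeros if and only if its pull-back to $C_f$ has no odd zero. Openness thus follows from Corollary \ref{open} applied to $C_f$.

By Proposition \ref{key}, we have $D\sim\Delta+2G$, where $\Delta$ is effective and supported on good points. For large $l$, the line bundle $\cO(G+lH)$ is globally generated, so it has two sections $s_1,s_2$ with no common zero. Let $a\in k^*$ be a nonsquare. Then $s_1^2-as_2^2$ is nonzero, and its zeros are even because their residue fields contain $\sqrt a$. Multiply it by an equation of $\Delta$.
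\end{proof}

\subsection{Functions with good poles}

\begin{prop}\label{poles}
Assume that $k$ has odd degree over $\Q_2$ and that all poles of $f$ are good. Then $4^nf-1$ is a sum of $4$ squares in $K$ for all large $n$.
\end{prop}

\begin{proof}
Let $x$ be an odd pole of $f$. As $x$ is good, $f$ is a square in $K_x\simeq\kappa(x)(\!(\pi)\!)$ times a nonsquare $c\in\kappa(x)^*$. The field $\kappa(x)(\sqrt c)$ splits $\HH$, so $c$ is the square of a pure quaternion of $\HH_{\kappa(x)}$. Thus $-c$, and hence $-f$, is a sum of $3$ squares in $K_x$.

Remove an even point from $C$ (for instance a zero of $1+z^2$, with $z\in K$ nonconstant). On the resulting affine curve, the Chinese remainder theorem lets us approximate the above solutions at the odd poles of $f$ by functions $u_1,u_2,u_3\in K$ that are regular elsewhere. If the approximation is close enough, the function
$$\varphi=f+u_1^2+u_2^2+u_3^2$$
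has no odd pole. By Lemma \ref{bounded}, it is bounded on the odd points.

Set $N_n=1+4^n(u_1^2+u_2^2+u_3^2)$, a sum of $4$ squares. At any odd point $x$ where the $u_i$ are regular, we have $|N_n(x)|\geq|4|$. Indeed, otherwise $1-N_n(x)=-\sum_i(2^nu_i(x))^2$ would be a nonzero square, and $\kappa(x)$ would split $\HH$ although it has odd degree over $\Q_2$.

For large $n$, the functions $N_n$ and $1-4^nf$ are nonzero, and $|4^n\varphi/N_n|<|4|$ at all these points $x$. Hence
$$h_n=\frac{1-4^nf}{N_n}=1-\frac{4^n\varphi}{N_n}$$
takes square values at almost all odd points. By Corollary \ref{norm}, it is a sum of $4$ squares. So is $-1=(\sqrt{-7})^2+2^2+1+1$, and so is the product $4^nf-1=(-1)N_nh_n$.
\end{proof}

\section{Curves over number fields}\label{secglobal}

We now combine the local results. The following principle is \cite[Theorem 0.8\,(2) and p.\,146]{Kato}, translated into a statement on norms by the Merkurjev--Suslin theorem \cite[\S12]{MS}.

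\begin{thm}[Kato]\label{thmKato}
Let $C$ be a geometrically connected curve over a number field $k$, and let $A$ be a quaternion algebra over $k$. An element of $k(C)$ that is a norm of $A_{k_v(C)}$ for every place $v$ of $k$ is a norm of $A_{k(C)}$.
\end{thm}

At the real places we use \cite[I and III, p.\,4]{Witt}. Part (b) serves only in \S\ref{parrep}.

\begin{thm}[Witt]\label{thmWitt}
Let $C$ be a geometrically connected curve over $\R$.
\begin{enumerate}[label=(\alph*)]
\item A function in $\R(C)$ with no negative value on $C(\R)$ is a sum of $2$ squares.
\item A divisor of even degree on each connected component of $C(\R)$ is linearly equivalent to a divisor whose support has no real point.
\end{enumerate}
\end{thm}

\subsection{The Pythagoras number}\label{parPyth}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $f\in F^*$ be a sum of squares. Such an expression involves finitely many elements, so we may assume that $F=k(C)$ for a geometrically connected curve $C$ over a number field $k$. Write $\ddiv(f)=E-2D$, with $E$ effective and reduced. A sum of squares has even order at real points, so $E$ has no real point at any real place. The same is true of a point $H\in C$ chosen with $\sqrt{-1}\in\kappa(H)$.

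Let $V$ be the set of places $v\mid2$ with $[k_v:\Q_2]$ odd. By Corollary \ref{section} and weak approximation in the $k$-vector space $H^0(C,\cO(D+2lH))$, for $l$ large, this space contains a nonzero section $s$ whose zeros on $C_v$ are good for every $v\in V$. Let $\Delta=\ddiv(s)+D+2lH$ be its zero divisor, and set $g=f/s^2$. Then
$$\ddiv(g)=E+4lH-2\Delta.$$

For $n$ large, $4^ng-1$ is a sum of $4$ squares in $k_v(C)$ for every place $v$:
\begin{enumerate}[label=(\alph*)]
\item If $v\in V$, the poles of $g$ are good, and Proposition \ref{poles} applies to $g$.
\item If $v$ is real, $g$ is nonnegative and has no zero on the compact space $C_v(\R)$, so it is bounded below by a positive constant. Thus $4^ng-1$ is nonnegative for $n$ large, and Theorem \ref{thmWitt}\,(a) applies.
\item At the remaining places, $k_v$ splits $\HH$ and every $n$ works.
\end{enumerate}
By Theorem \ref{thmKato}, we can write $4^ng-1=g_1^2+g_2^2+g_3^2+g_4^2$ in $k(C)$. Hence
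\[
f=(s/2^n)^2\,(1+g_1^2+g_2^2+g_3^2+g_4^2).\qedhere
\]
\end{proof}

\subsection{The representation theorem}\label{parrep}

For Theorem \ref{main2} we keep the plan of \cite[\S5.1]{Benoist}. Corollary \ref{open} provides the openness that is needed, and an explicit identity replaces the birational geometry of \cite[\S3]{Benoist}.

\begin{proof}[Proof of Theorem \ref{main2}]
\emph{Step 1. Necessity.}
Suppose that $f=q(g)$ with $g\in k(C)^r$. Let $Z$ be the divisor for which $g$ is a nowhere vanishing section of $\cO(Z)^{\oplus r}$, and set $M=Z-D$. If $q_v$ is definite, the sign condition is clear. Moreover $\ddiv(f)$ agrees with $-2Z$ at the real points of $C_v$, so $M$ has no real point. This gives \ref{ci}.

Let $v$ be as in \ref{cii}. The isotropic cone of $q_v$ is irreducible, lies in no hyperplane, and has Zariski dense $k_v$-points. So there is an isotropic vector $e$ whose scalar product with $g$ is a nonzero section of $\cO(Z)$ vanishing at no point of $D$, $E$ or $Z$. Its zero divisor is equivalent to $D+M$. At each of its zeros $x$, the function $f$ is invertible and $g(x)\in e^\perp$. As $q_v|_{e^\perp}\simeq\tilde q_v\perp\langle0\rangle$, the form $\tilde q_v$ represents $f(x)$. This gives \ref{cii}.

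\smallskip
\emph{Step 2. Reduction of sufficiency to a local claim.}
Let $M$ satisfy \ref{ci} and \ref{cii}. By the Hasse--Minkowski theorem, a nondegenerate subform of $q$ of rank $5$ represents its own determinant, so it contains a form of rank $4$ and square determinant. After scaling $q$ and $f$ by the same constant, we may thus write $q=N\perp q'$, where $N$ is the norm form of a quaternion algebra $A$ over $k$.

Let $V$ be the finite set of places $v$ such that $k_v(C)$ does not split $A$. At a real place, call the real points \emph{odd}. Corollary \ref{open} then holds over $\R$ too, by compactness and Theorem \ref{thmWitt}\,(a). Fix a point $H\in C$, and view $f$ as a section of $\cO(2D)$ with zero divisor $E$.

\emph{Claim.} For $v\in V$ and all large $l$, there exist
$$0\neq m\in H^0(C_v,\cO(M+2lH))\quad\text{and}\quad b\in H^0(C_v,\cO(D+M+2lH))^{\oplus(r-4)}$$
such that the section $\rho=fm^2-q'(b)$ of $\cO(2D+2M+4lH)$ has no odd zero and is a nonzero norm of $A_{k_v(C)}$.

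Granting this, fix a large $l$ and approximate these local pairs by a pair $(m,b)$ defined over $k$, with $m\neq0$. Then $fm^2-q'(b)$ is a norm of $A_{k_v(C)}$ for $v\in V$ by Corollary \ref{open}, and trivially for $v\notin V$. By Theorem \ref{thmKato}, it is represented by $N$ over $k(C)$. Hence $q$ represents $f$.

\smallskip
\emph{Step 3. Proof of the claim.}
Suppose first that $v$ is real and $q_v$ is definite, hence positive. By \ref{ci} and Theorem \ref{thmWitt}\,(b), we have $M\sim\Delta+2G$ on $C_v$, with $\Delta$ effective and without real points. The construction in the proof of Corollary \ref{section}, with $a=-1$, gives a nonzero $m$ with no real zero. Since $f$ is nonnegative, $E$ has no real point, and $b=0$ works by Theorem \ref{thmWitt}\,(a).

In all other cases $q_v$ is isotropic, so it is isometric to $\tilde q_v\perp XY$. By \ref{cii}, we have $D+M\sim\Delta+2G$ on $C_v$, where $\Delta$ is a sum of distinct points as in \ref{cii}. Let $\delta\in H^0(\cO(\Delta))$ be an equation of $\Delta$, set $\cN=\cO(G+lH)$, and fix a point $y\notin\Delta\cup E$. For large $l$, the values on $\Delta\cup\{y\}$ of sections
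$$\mu\in H^0(\cN(\Delta-D))\quad\text{and}\quad\gamma\in H^0(\cN(\Delta))^{\oplus(r-2)}$$
can be prescribed freely. Choose them so that $f\mu^2=\tilde q_v(\gamma)\neq0$ at each point of $\Delta$, while $\mu(y)\neq0$ and $\gamma(y)=0$. Then $f\mu^2-\tilde q_v(\gamma)=\delta\xi$ for some nonzero $\xi\in H^0(\cN^{\otimes2}(\Delta))$. As $\cN$ is globally generated for large $l$, it has a nonzero section $\nu$ sharing no zero with $\xi$. Set $m=\mu\nu$, a section of $\cN^{\otimes2}(\Delta-D)\simeq\cO(M+2lH)$. We have
$$fm^2=\tilde q_v(\nu\gamma)+\xi\cdot\delta\nu^2.$$
The vector $(\nu\gamma,\xi,\delta\nu^2)$ vanishes nowhere, because $\nu\neq0$ where $\xi=0$, and $\gamma\neq0$ where $\delta=0$. Returning to the coordinates in which $q=N\perp q'$, we get
$$fm^2=N(c)+q'(b),$$
where $(c,b)$ is a nowhere vanishing section of $\cO(D+M+2lH)^{\oplus r}$.

We may assume that $c$ itself vanishes nowhere. Indeed, the geometric orbits of $\SO(q_v)$ on $\mathbb P^{r-1}$ are the quadric and its complement, and the subspace where the first four coordinates vanish has codimension at least $2$ in each. As $C_v$ is a curve, a dimension count shows that a general translate of $(c,b)$ avoids this subspace. Such a translate exists over $k_v$, since $\SO(q_v)$ is rational by Cayley's parametrization.

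Finally, $N$ is anisotropic over $k_v(C)$ and over the residue fields of the odd points. So $\rho=N(c)$ is a nonzero norm with no odd zero, as claimed.
\end{proof}

\end{document}
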